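\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\RR}{\mathbf R}
\newcommand{\dd}{\mathrm d}
\newcommand{\RlHom}{\mathbf R\mathcal Hom}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
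\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\DD}{D}

\title[Obstruction theories via the second fundamental form]
{Obstruction theories on Quot schemes of threefolds\\ via the second fundamental form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ricolfi's theorem that the Quot scheme of points of a
suitable simple rigid bundle on a $3$-fold has a $0$-dimensional perfect
obstruction theory, symmetric in the Calabi--Yau case. We write down the
obstruction theory using the \emph{second fundamental form} of the universal
subsheaf, and we check it at closed points using the universal property of the
Quot scheme. Neither moduli of simple sheaves nor their deformation theory is
needed. The proof works for every bundle whose trace-free endomorphisms have no
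cohomology.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection*{Overview}
Let $F$ be a vector bundle on a smooth complex projective $3$-fold $Y$, and let
$\Quot_Y(F,n)$ be the projective scheme classifying exact sequences
\begin{equation}\label{ses}
0\to S\to F\to Q\to 0
\end{equation}
in which $Q$ has finite length $n$. The first main theorem of Ricolfi's paper
\cite{R} equips this scheme with a $0$-dimensional perfect obstruction theory,
and hence with Donaldson--Thomas invariants, for two classes of pairs $(Y,F)$.
Our purpose is to give a simpler proof, whose only input from moduli theory is
the existence of the Quot scheme. We prove the theorem in the following form.

\begin{thm}\label{thmA}
Let $F$ be a vector bundle of rank $r\geq 1$ on a smooth complex projective
$3$-fold $Y$. Suppose that its trace-free Ext groups vanish:
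\begin{equation}\label{hyp}
\Ext^i(F,F)_0=0\quad\text{for all } i. \tag{$\dagger$}
\end{equation}
Then, for every $n\geq 0$, the scheme $\Quot_Y(F,n)$ has a perfect obstruction
theory of virtual dimension $0$, which is symmetric if $\omega_Y\cong\OO_Y$.
Condition \eqref{hyp} holds whenever
\begin{enumerate}
\item $F$ is exceptional and $H^i(Y,\OO_Y)=0$ for $i>0$, or
\item $F$ is simple and rigid and $Y$ is Calabi--Yau.
\end{enumerate}
\end{thm}

Cases (1) and (2) together are exactly Ricolfi's theorem. The formula for the
motivic partition function, which is the second result of \cite{R}, is
independent of this theorem and is not treated here.

The idea is to differentiate the universal subsheaf $\cS$. Embed
$X=\Quot_Y(F,n)$ in a smooth variety. Differentiating in the ambient directions
and projecting to the universal quotient $\cQ$ gives an explicit map of two-term
complexes
\[
\beta\colon \cS\to \cQ\otimes\LL_X,
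\]
where $\LL_X$ is the truncated cotangent complex. The obstruction theory is the
trace-free part of the composite of $\beta$ with $\cQ\to\cS[1]$. At the point
$x$ given by \eqref{ses} it induces
\[
\Ext^i(\LL_X,\CC_x)\xrightarrow{\ \beta_i\ }\Ext^i(S,Q)
\xrightarrow{\ \partial_i\ }\Ext^{i+1}(S,S)_0 .
\]
Both arrows are bijective for $i=0$ and injective for $i=1$. For $\beta_i$ this
follows from the universal property of $X$ (Proposition \ref{prop:beta}). For
$\partial_i$ it is read off from one exact triangle (Lemma \ref{lemma:ext}).

\subsection*{Related work}
The proof in \cite{R} treats $X$ as a moduli space of the abstract sheaves $S$.
By comparing two pro-representable deformation functors, it shows that $X$ is
open in the moduli space of simple sheaves. The obstruction theory is supplied
by Huybrechts--Thomas \cite[Thm.~4.1]{HT}. This rests on the main theorem of
\cite{HT}, which expresses the obstruction to deforming a perfect complex as a
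product of Atiyah and Kodaira--Spencer classes, and on the lifting criterion
\cite[Thm.~4.5]{BF1}. We use none of these results: Section \ref{sec:sff}
replaces them all. From \cite{R} we keep the choice of complex and the argument
for $\Ext^3(S,S)_0=0$, and in cases (1) and (2) the conclusions of Lemma
\ref{lemma:ext} are proved there too. Symmetry comes, as in \cite{BF2,R}, from
the trace form.

The map $\beta$ is an elementary version of the \emph{reduced Atiyah class}.
Gillam \cite{G} constructed that class within Illusie's theory of the cotangent
complex \cite{I}, and proved the analogue of Proposition \ref{prop:beta} for it
\cite[Thm.~4.2]{G}; see also \cite{K}. The extension \eqref{ext}, the passage
from its splittings to flat deformations, and the formula for $h^0(\beta)$ all
appear in \cite[Section 1]{G}. We combine them into the square \eqref{square},
modelled on the one written for the diagonal in \cite[Section 2.2]{HT}, and this
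makes Illusie's theory unnecessary. For the link between Atiyah classes and
second fundamental forms, see also \cite[Section 3]{BuF}.

The closest work to ours is that of Mizyuk \cite{Mi}, who constructs an
\emph{almost} perfect obstruction theory on $\Quot_Y(F,n)$ for every vector
bundle $F$, and shows that it is a global perfect obstruction theory in rank
$1$. Following insights she credits to R.~Thomas, she starts from Gillam's
theorem and modifies his obstruction theory on affine charts. The strategy of
passing through $\Ext^i(S,Q)$ is thus already in her paper, and our triangle
\eqref{triangle} is a pointwise counterpart of the one by which she defines her
local complexes \cite[Section 3]{Mi}. Under \eqref{hyp} the complex and the map
exist globally from the start, in any rank, so there is nothing to glue.

\subsubsection*{Conventions}
We work over $\CC$. Points are closed points, and $\CC_x$ is the skyscraper sheaf
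at $x$. We write $\DD(X)$ for the bounded derived category of coherent sheaves
and $(-)^\vee$ for the dual of a perfect complex. Signs of connecting
homomorphisms play no role and are ignored. For a bundle $F$, \emph{simple} means
$\Hom(F,F)=\CC$, \emph{rigid} means $\Ext^1(F,F)=0$, and \emph{exceptional} means
$\RHom(F,F)=\CC$. For $Y$, \emph{Calabi--Yau} means $\omega_Y\cong\OO_Y$ and
$H^1(Y,\OO_Y)=0$.

\section{Preliminaries}

\subsection{Obstruction theories at closed points}
Let $X$ be a closed subscheme of a smooth variety $A$, with ideal sheaf $I$. Its
truncated cotangent complex, placed in degrees $-1$ and $0$, is
\[
\LL_X=\bigl[\,I/I^2\xrightarrow{\ \dd\ }\Omega_A|_X\,\bigr].
\]
As in \cite{BF2,HT,R}, this is the target of our obstruction theories.

\begin{definition}[\cite{BF1,BF2}]
A morphism $\phi\colon\EE\to\LL_X$ in $\DD(X)$ is a \emph{perfect obstruction
theory}, of \emph{virtual dimension} $\rk\EE$, if $\EE$ is perfect of amplitude
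in $[-1,0]$, the map $h^0(\phi)$ is bijective and $h^{-1}(\phi)$ is surjective.
It is \emph{symmetric} if there is a non-degenerate symmetric pairing
$\EE\otimes\EE\to\OO_X[1]$, or equivalently an isomorphism
$\theta\colon\EE\to\EE^\vee[1]$ with $\theta^\vee[1]=\theta$.
\end{definition}

We use the following well-known form of Nakayama's lemma.

\begin{lemma}\label{lemma:points}
Let $\phi\colon\EE\to\LL_X$ be a morphism from a perfect complex. Suppose that,
for every point $x\in X$,
\begin{itemize}
\item[(a)] $\Ext^i(\EE,\CC_x)=0$ for $i\neq 0,1$, and
\item[(b)] $\phi^*\colon\Ext^i(\LL_X,\CC_x)\to\Ext^i(\EE,\CC_x)$ is bijective for
$i=0$ and injective for $i=1$.
\end{itemize}
Then $\phi$ is a perfect obstruction theory.
\end{lemma}

\begin{proof}
For $C\in\DD(X)$, the minimal free resolution of the stalk of $C$ at $x$ has
rank $\dim\Ext^i(C,\CC_x)$ in degree $-i$. So (a) gives the amplitude of $\EE$.
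If $C$ is the cone of $\phi$, then (a) and (b) give $\Ext^i(C,\CC_x)=0$ for
$i\leq 1$. Hence $h^{-1}(C)=h^0(C)=0$, as required.
\end{proof}

\subsection{Flatness and traces}\label{sec:facts}
Let $Y$ be smooth and projective, and let $p\colon Y\times X\to X$ be the
projection. Besides Serre duality on $Y$, we need three textbook facts.
\begin{itemize}
\item[(F1)] Let $N$ be a square zero ideal of a ring $R$. An $R$-module $M$ is
flat if and only if $M/NM$ is flat over $R/N$ and $M\otimes_RN\to M$ is injective
\cite[Thm.~22.3]{Ma}.
\item[(F2)] An $X$-flat coherent sheaf on $Y\times X$ is perfect. The functor
$\RR p_*$ preserves perfect complexes, satisfies the projection formula, and
commutes with derived base change.
\item[(F3)] For a perfect complex $G$ of rank $r\neq0$, the identity and the
trace give a splitting $\RlHom(G,G)=\OO\oplus\RlHom(G,G)_0$, compatible with
pullback (cf.~\cite[Section 10.1]{HL}). The pairing $(a,b)\mapsto\tr(ab)$ is
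symmetric and non-degenerate on each summand.
\end{itemize}
A subscript $0$ on an Ext group or on $\RHom$ refers to the second summand.

\section{The obstruction theory of the Quot scheme}

Fix a smooth projective $3$-fold $Y$ and a vector bundle $F$ of rank $r\geq 1$.
Set $X=\Quot_Y(F,n)$, and let
\begin{equation}\label{univ}
0\to\cS\to F\boxtimes\OO_X\to\cQ\to0
\end{equation}
be the universal sequence on $Y\times X$. In tensor products we omit pullbacks
from the second factor. The sheaves $\cS$ and $\cQ$ are flat over $X$, so for
$G\in\DD(X)$ the derived tensor products $\cS\otimes G$ and $\cQ\otimes G$ are
computed termwise. If $x\in X$ is the point given by \eqref{ses}, flatness and
adjunction also give
\begin{equation}\label{fibre}
\Ext^i(\cS,\cQ\otimes\CC_x)=\Ext^i(S,Q),\qquad
\Ext^i(\cS,\cS\otimes\CC_x)=\Ext^i(S,S).
\end{equation}

\subsection{Tangent and obstruction spaces}
Given a sequence \eqref{ses}, let
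\[
\partial_i\colon\Ext^i(S,Q)\to\Ext^{i+1}(S,S)_0
\]
be the trace-free part of the connecting homomorphism.

\begin{lemma}\label{lemma:ext}
Assume \eqref{hyp}. Then $\partial_0$ is bijective and $\partial_1$ is injective.
The groups $\Ext^i(S,S)_0$ vanish for $i\neq1,2$, and the remaining two have the
same dimension.
\end{lemma}

\begin{proof}
As $Q$ has length $n$, we have $\RHom(F,Q)\cong\CC^{rn}$, and by Serre duality
$\RHom(Q,F)\cong\CC^{rn}[-3]$. The inclusion $S\subset F$ gives a commutative
square
\[
\begin{tikzcd}
\RR\Gamma(Y,\OO_Y)\arrow{r}\arrow[swap]{d}{\cong} & \RHom(S,S)\arrow{d}\\
\RHom(F,F)\arrow{r} & \RHom(S,F)
\end{tikzcd}
\]
whose left arrow is an isomorphism by \eqref{hyp}. The cones of the top, right
and bottom arrows are $\RHom(S,S)_0$, $\RHom(S,Q)$ and $\RHom(Q,F)[1]$. The
octahedral axiom therefore gives an exact triangle
\begin{equation}\label{triangle}
\CC^{rn}[-2]\to\RHom(S,Q)\xrightarrow{\ \partial\ }\RHom(S,S)_0[1]
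\to\CC^{rn}[-1]
\end{equation}
with $h^i(\partial)=\partial_i$. This proves the claims on $\partial_0$ and
$\partial_1$, and shows that $\Hom(S,S)_0=0$. A finite locally free resolution of
the rank $r$ sheaf $S$ shows that $\chi(S,Q)=rn$, so by \eqref{triangle} the
complex $\RHom(S,S)_0$ has Euler characteristic $0$.

It remains to see that $\Ext^3(S,S)_0=0$. Since $\Ext^{i}(F,Q)=0$ for $i>0$ and
$\Ext^4(Q,S)=0$, we have
\[
H^3(Y,\OO_Y)\cong\Ext^3(F,F)\cong\Ext^3(F,S)\twoheadrightarrow\Ext^3(S,S).
\]
The last group is $H^3(Y,\OO_Y)\oplus\Ext^3(S,S)_0$, so we conclude by counting
dimensions.
\end{proof}

\subsection{The second fundamental form}\label{sec:sff}
Condition \eqref{hyp} is not used in this subsection. Embed $X$ in a projective
space $A$, with ideal sheaf $I$. On $Y\times A$, put
\[
\cF=F\boxtimes\OO_A,\qquad \cK=\ker(\cF\to\cQ),
\]
and denote the surjection $\cF\to\cQ$ by $s\mapsto\bar s$. Then
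$\cK/I\cF=\cS$. Since $\cF$ is flat over $A$ we have $I\cF=\cF\otimes I$, and
dividing by the image of $\cK\otimes I$ gives
$I\cF/I\cK=\cQ\otimes I=\cQ\otimes I/I^2$. So on $Y\times X$ there is an exact
sequence
\begin{equation}\label{ext}
0\to\cQ\otimes I/I^2\xrightarrow{\ m\ }\cK/I\cK\to\cS\to0,
\qquad m(\bar s\otimes f)=fs.
\end{equation}

Because $\cF$ is pulled back from $Y$, its sections can be differentiated along
$A$. Call this operator $\nabla\colon\cF\to\cF\otimes\Omega_A$, and set
$b(s)=\overline{\nabla s}\in\cQ\otimes\Omega_A$. For a function $f$ on
$Y\times A$, with differential $\dd f$ along $A$, the Leibniz rule reads
\[
b(fs)=f\,b(s)+\bar s\otimes\dd f.
\]
The second term vanishes for $s\in\cK$. Thus $b|_{\cK}$, the \emph{second
fundamental form}, is linear and in particular kills $I\cK$. The first term
vanishes for $f\in I$. Thus the square
\begin{equation}\label{square}
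\begin{tikzcd}[column sep=large]
\cQ\otimes I/I^2\arrow{r}{m}\arrow[equal]{d} & \cK/I\cK\arrow{d}{b}\\
\cQ\otimes I/I^2\arrow{r}{1\otimes\dd} & \cQ\otimes\Omega_A|_X
\end{tikzcd}
\end{equation}
commutes. By \eqref{ext} its top row is a resolution of $\cS$, so it defines a
morphism
\[
\beta\colon\cS\to\cQ\otimes\LL_X
\]
in $\DD(Y\times X)$. For the point $x\in X$ given by \eqref{ses}, we use
\eqref{fibre} to define
\[
\beta_i\colon\Ext^i(\LL_X,\CC_x)\to\Ext^i(S,Q),\qquad
u\mapsto(1\otimes u)\circ\beta.
\]

\begin{prop}\label{prop:beta}
The map $\beta_0$ is bijective and the map $\beta_1$ is injective.
\end{prop}

\begin{proof}
The source of $\beta_0$ is the tangent space $T_xX$. By the universal property
of $X$ and (F1), tangent vectors correspond to the $\OO_Y[\varepsilon]$-submodules
$S'\subset F\oplus\varepsilon F$ that have image $S$ in $F$ and satisfy
$S'\cap\varepsilon F=\varepsilon S$. These are exactly the graphs
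\[
\{\,s+\varepsilon t \mid s\in S,\ \bar t=h(s)\,\},\qquad h\in\Hom(S,Q).
\]
The submodule attached to $v\in T_xX$ is the pullback of $\cS$, so it contains
$s(x)+\varepsilon\nabla_vs$ for every local section $s$ of $\cK$. Hence
$h(s(x))=\overline{\nabla_vs}$, that is, $h=\beta_0(v)$. So $\beta_0$ is
bijective.

For $\beta_1$, note that $\Ext^1(\Omega_A|_X,\CC_x)=0$, and therefore
\[
\Ext^1(\LL_X,\CC_x)=
\frac{\{\,\OO_A\text{-linear maps }\lambda\colon I\to\CC_x\,\}}
{\{\,\text{restrictions of derivations }\OO_A\to\CC_x\,\}}.
\]
Let $\lambda\neq0$ satisfy $\beta_1[\lambda]=0$. We must extend $\lambda$ to a
derivation. The ideal $J=\ker\lambda$ contains $I^2$, so it defines a square zero
thickening $X\subset X'\subset A$, and $\lambda$ identifies the ideal $I/J$ of
$X$ in $X'$ with $\CC_x$.

By \eqref{square}, the class $\beta_1[\lambda]$ is the pushout of \eqref{ext}
along $1\otimes\lambda\colon\cQ\otimes I/I^2\to\cQ\otimes\CC_x=Q$. Its vanishing
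means that $1\otimes\lambda$ extends to $\cK/I\cK$. In other words, there is a
linear map
\[
\rho\colon\cK\to Q\quad\text{with}\quad
\rho(fs)=\bar s\otimes\lambda(f)\quad\text{for } f\in I,\ s\in\cF.
\]
Put $\cQ'=\cF/\ker\rho$. Since $\rho(J\cF)=0$, this is a quotient of
$F\boxtimes\OO_{X'}$. Since $\rho(I\cF)=Q$, we have $I\cQ'=\cK/\ker\rho\cong Q$,
and so $\cQ'/I\cQ'=\cQ$. The multiplication map
\[
\cQ'\otimes I/J=\cQ\otimes I/J\longrightarrow I\cQ'\cong Q
\]
is $1\otimes\lambda$, an isomorphism. By (F1), $\cQ'$ is flat over $X'$.

We have extended the universal quotient to a flat family over $X'$. The
universal property gives a morphism $g\colon X'\to X$ restricting to the identity
on $X$. Then
\[
\OO_A\to I/J\cong\CC_x,\qquad f\mapsto f|_{X'}-g^*(f|_X)
\]
is a derivation, being the difference of two algebra homomorphisms that agree
modulo a square zero ideal. Its restriction to $I$ is $\lambda$.
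\end{proof}

\subsection{Construction and symmetry}
Set
\[
\HH=\RlHom(\cS,\cS)_0,\qquad \EE=(\RR p_*\HH)^\vee[-1].
\]
Both complexes are perfect by (F2).

\begin{proof}[Proof of Theorem \ref{thmA}]
For $G\in\DD(X)$, the projection formula identifies $\Hom(\EE,G)$ with
$H^1(Y\times X,\HH\otimes G)$, the trace-free summand of
$\Ext^1(\cS,\cS\otimes G)$. Composition with the class $\cQ\to\cS[1]$ of
\eqref{univ}, followed by projection to this summand, is a map
\[
\partial_G\colon\Hom(\cS,\cQ\otimes G)\to\Ext^1(\cS,\cS\otimes G)\to\Hom(\EE,G),
\]
natural in $G$. Define
\[
\phi=\partial_{\LL_X}(\beta)\colon\EE\to\LL_X.
\]
For $G=\CC_x[i]$, the identifications \eqref{fibre} give
$\Ext^i(\EE,\CC_x)=\Ext^{i+1}(S,S)_0$ and turn $\partial_G$ into $\partial_i$. By
naturality,
\[
u\circ\phi=\partial_i(\beta_i(u))\quad\text{for all }u\in\Ext^i(\LL_X,\CC_x).
\]
So Lemma \ref{lemma:ext} and Proposition \ref{prop:beta} give both hypotheses of
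Lemma \ref{lemma:points}. Hence $\phi$ is a perfect obstruction theory, of
virtual dimension
\[
\dim\Ext^1(S,S)_0-\dim\Ext^2(S,S)_0=0.
\]

Suppose that $\omega_Y\cong\OO_Y$, so that $H^3(Y,\OO_Y)\cong\CC$. Cup product
and the trace form (F3) give a symmetric pairing
\[
\RR p_*\HH\otimes\RR p_*\HH\to\RR\Gamma(Y,\OO_Y)\otimes\OO_X\to\OO_X[-3].
\]
It is non-degenerate, because its derived fibre at each point is the Serre
duality pairing on $\RHom(S,S)_0$. Hence $\EE\cong\RR p_*\HH[2]$. An even shift
preserves symmetry, so we obtain a non-degenerate symmetric pairing
$\EE\otimes\EE\to\OO_X[1]$.

Finally we check \eqref{hyp} in the two listed cases. In case (1), both
$\RHom(F,F)$ and its summand $\RR\Gamma(Y,\OO_Y)$ equal $\CC$. In case (2), the
groups $\Ext^i(F,F)_0$ vanish for $i=0,1$ by hypothesis, and for $i=2,3$ by Serre
duality.
\end{proof}

\begin{remark}
Grothendieck duality identifies $\EE$ with $\RR p_*(\HH\otimes\omega_Y)[2]$, the
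complex used in \cite{R}. On a projective scheme, the virtual class of a perfect
obstruction theory depends only on the K-theory class of the complex
\cite[Thm.~4.6]{S}. So in cases (1) and (2) our virtual class, and with it every
Donaldson--Thomas invariant, agrees with that of \cite{R}.
\end{remark}

\begin{example}
Condition \eqref{hyp} does not force $F$ to be rigid. It holds for every line
bundle on every $Y$. By the K\"unneth formula, it also holds when $Y$ is the
product of a K3 surface and an elliptic curve and $F$ is the pullback of a simple
rigid bundle on the surface. Here $\Ext^1(F,F)=\CC$, and Theorem \ref{thmA} still
gives a symmetric obstruction theory.
\end{example}

\end{document}
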